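\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}

\begin{document}

\title[Wiener--Hopf factors and completely monotone jumps]{Wiener--Hopf factors of Lévy processes with completely monotone jumps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kwaśnicki's theorem: for a Lévy process with completely monotone jumps, the Wiener--Hopf factors and their quotients are complete Bernstein functions of each variable, and the product of the two factors is a complete Bernstein function of the temporal variable $\tau$. For hyperexponential processes the factors are products over the roots of a polynomial. When $\tau$ is complex, these roots lie in two opposite sectors, and the theorem follows from Viète's formula. The general case is obtained by weak convergence.
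\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns the Wiener--Hopf factors $\kappa^+(\tau, \xi)$ and $\kappa^-(\tau, \xi)$ of a Lévy process $X_t$ with \emph{completely monotone jumps}. Rogers~\cite{r83} proved that they are complete Bernstein functions of the spatial variable $\xi$. Kwaśnicki~\cite{k19} established the same property in the temporal variable $\tau$, as a part of the theorem below. Our purpose is to give an elementary proof of the whole of that theorem.

\begin{theorem}[{\cite[Theorem~1.1]{k19}}]
\label{thm:main}
Let $X_t$ be a real-valued Lévy process with completely monotone jumps, killed at a rate $c \ge 0$, and let $\kappa^\pm(\tau, \xi)$ be its space-time Wiener--Hopf factors. If $\tau \ge 0$ and $0 \le \tau_1 \le \tau_2$, then
\begin{equation}
\label{eq:main:xi}
 \kappa^\pm(\tau, \xi) \qquad \text{and} \qquad \frac{\kappa^\pm(\tau_1, \xi)}{\kappa^\pm(\tau_2, \xi)}
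\end{equation}
are complete Bernstein functions of $\xi$. If $\xi \ge 0$ and $0 \le \xi_1 \le \xi_2$, then
\begin{equation}
\label{eq:main:tau}
 \kappa^\pm(\tau, \xi) \qquad \text{and} \qquad \frac{\kappa^\pm(\tau, \xi_1)}{\kappa^\pm(\tau, \xi_2)}
\end{equation}
are complete Bernstein functions of $\tau$. For arbitrary $\xi_1, \xi_2 \ge 0$, so are
\begin{equation}
\label{eq:main:prod}
 \kappa^+(\tau, \xi_1) \kappa^-(\tau, \xi_2) \qquad \text{and} \qquad \kappa^\circ(\tau) \kappa^+(\tau, \xi_1) \kappa^-(\tau, \xi_2) .
\end{equation}
\end{theorem}

The factor $\kappa^\circ(\tau)$ differs from $1$ only for compound Poisson processes. All definitions are recalled in Section~\ref{sec:levy}. Section~\ref{sec:hyper} deals with hyperexponential processes, and the proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:general}.

The proof in~\cite{k19} moves the contour of integration in the Baxter--Donsker formulae to the \emph{spine}, the system of curves on which the holomorphic extension of the characteristic exponent is real. This calls for a description of the spine, a study of the exponent where the spine meets the imaginary axis, and bounds for the curvature and the length of the spine; see Sections~4, 5 and~7 there. We need none of this. Its place is taken by Lemmas~\ref{lem:sector} and~\ref{lem:sum}, two short statements about the roots of a polynomial. No result of~\cite{k19} or~\cite{r83} is assumed, and Rogers's assertion is proved along the way. On the other hand, our method does not produce the integral formulae along the spine, which are of independent interest and are developed further in~\cite{k25}.

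Before~\cite{k19}, the dependence on $\tau$ was studied for symmetric processes in~\cite{kmr13}, and under a geometric restriction on the spine in~\cite{k13}. The result closest in spirit to our argument is~\cite[Proposition~1]{bkkk14}, which is deduced from a theorem of Nakamura~\cite{n89}. It states that for a spectrally negative process with completely monotone jumps and Laplace exponent $\psi$, the only positive solution of $\psi(z) = \tau$ is a complete Bernstein function of $\tau$. With jumps of both signs there are several positive solutions, and we continue a symmetric function of them to complex $\tau$, rather than each one separately.

Several of our ingredients are known, and we include their proofs for completeness. The observation that $\psi(z) / z$ preserves the upper half-plane goes back to~\cite{r83}. The description of the roots and of the Wiener--Hopf factors for $\tau > 0$ in Lemma~\ref{lem:real} is standard; see~\cite{h17,kkp12,lm08}. Approximation by hyperexponential processes is a familiar numerical device; see~\cite{hk16,jp10}. The limits that recover the factors from their quotients are borrowed from~\cite[Section~6]{k19}. Roots for complex $\tau$ were computed numerically in~\cite{ku10}, and expanded for large $|\tau|$ in~\cite{h17}. What appears to be new is the control of their arguments in Section~\ref{sec:complex}, and its use in the proof of Theorem~\ref{thm:main}.

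Throughout the note $D = \C \setminus (-\infty, 0]$, and $\Arg z$, $\log z$ and $\sqrt{z}$ denote the principal branches on $D$. Roots of polynomials are counted with multiplicity.

\section{Background from fluctuation theory}
\label{sec:levy}

\subsection{Lévy processes}

A Lévy process $X_t$ has \emph{completely monotone jumps} if $\ex e^{z X_t} = e^{t \psi(z)}$ for $z \in i \R$, where
\begin{equation}
\label{eq:lk}
 \psi(z) = a z^2 + b z - c + \int_{\R \setminus \{0\}} \bigl(e^{z x} - 1 - z x \ind_{(-1, 1)}(x)\bigr) \nu(x) dx
\end{equation}
and both $\nu(x)$ and $\nu(-x)$ are completely monotone on $(0, \infty)$. Here $a \ge 0$, $b \in \R$, $\min\{1, x^2\} \nu(x)$ is integrable, and $c \ge 0$ is the killing rate. Probabilities and expectations that involve $X_t$ are restricted to the event that the process is alive at time $t$.

Before it is killed, $X_t$ is the sum of a linear drift, a compound Poisson process and a martingale whose variance is proportional to $t$. Hence
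\begin{equation}
\label{eq:small}
 \ex \min\{1, |X_t|\} = O(\sqrt{t}) \qquad \text{as } t \to 0^+ .
\end{equation}

\subsection{Wiener--Hopf factors}

The functions $\kappa^\pm(\tau, \xi)$ are the Laplace exponents of the ladder processes of $X_t$. As in~\cite{k19}, we define them by the formulae of Fristedt, Pecherski and Rogozin~\cite{f74,pr69}:
\begin{equation}
\label{eq:f}
\begin{aligned}
 \kappa^\pm(\tau, \xi) & = \exp\biggl(\int_0^\infty \int_{(0, \infty)} \frac{e^{-t} - e^{-\tau t - \xi x}}{t} \, \pr(\pm X_t \in dx) dt\biggr) , \\
 \kappa^\circ(\tau) & = \exp\biggl(\int_0^\infty \frac{e^{-t} - e^{-\tau t}}{t} \, \pr(X_t = 0) dt\biggr) .
\end{aligned}
\end{equation}
By~\eqref{eq:small}, the integrals converge absolutely when $\tau > 0$ and $\xi \ge 0$. By monotone convergence, $\kappa^\pm(0, \xi)$ is the (finite) limit of $\kappa^\pm(\tau, \xi)$ as $\tau \to 0^+$. Replacing $X_t$ by $-X_t$ interchanges $\kappa^+$ and $\kappa^-$.

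For $\tau, \sigma > 0$ and $\xi \ge 0$, formula~\eqref{eq:f} gives
\begin{align}
\label{eq:q:tau}
 \log \frac{\kappa^\pm(\tau, \xi)}{\kappa^\pm(\sigma, \xi)} & = \int_0^\infty \frac{e^{-\sigma t} - e^{-\tau t}}{t} \, \ex\bigl(e^{-\xi |X_t|} ; \, \pm X_t > 0\bigr) dt , \\
\label{eq:q:xi}
 \log \frac{\kappa^\pm(\sigma, \xi)}{\kappa^\pm(\sigma, 0)} & = \int_0^\infty \frac{e^{-\sigma t}}{t} \, \ex\bigl(1 - e^{-\xi |X_t|} ; \, \pm X_t > 0\bigr) dt .
\end{align}
Thus, by dominated convergence,
\begin{equation}
\label{eq:lim}
 \lim_{\eta \to \infty} \frac{\kappa^\pm(\tau, \eta)}{\kappa^\pm(1, \eta)} = 1 \qquad \text{and} \qquad \lim_{\sigma \to \infty} \frac{\kappa^\pm(\sigma, \xi)}{\kappa^\pm(\sigma, 0)} = 1 .
\end{equation}

\subsection{Complete Bernstein functions}
\label{sec:cbf}

A function $g : (0, \infty) \to [0, \infty)$ is a \emph{complete Bernstein function} if it has a holomorphic extension to $D$ such that $\im g(z) \ge 0$ whenever $\im z > 0$. Clearly, this class is preserved by multiplication by positive constants and by the shifts $g(z) \mapsto g(z + c)$, $c \ge 0$. We use two more standard facts. A finite pointwise limit on $(0, \infty)$ of complete Bernstein functions is a complete Bernstein function~\cite[Corollary~7.6]{ssv12}. If $g$ is a non-zero complete Bernstein function, then so is $z / g(z)$~\cite[Proposition~7.1]{ssv12}.

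\subsection{Idea of the proof}

For the Brownian motion with drift, with $\psi(z) = z^2 + 2 b z$, the equation $\psi(z) = \tau$ has two solutions $\zeta^+$ and $-\zeta^-$, where $\zeta^\pm = \sqrt{b^2 + \tau} \mp b$. The factor $\kappa^\pm(\tau, \xi)$ is proportional to $\xi + \zeta^\pm$. When $\tau$ is in the upper half-plane, so are $\zeta^+$ and $\zeta^-$. Since $\zeta^+ \zeta^- = \tau$, their arguments add up to $\Arg \tau$. Adding a non-negative number to $\zeta^\pm$ can only decrease its argument, and so $(\xi_1 + \zeta^+)(\xi_2 + \zeta^-)$ has argument in $[0, \Arg \tau]$. We will see that the same reasoning applies, with more roots, when finitely many kinds of exponential jumps are added.

\section{Hyperexponential processes}
\label{sec:hyper}

\subsection{Definition}

In this note we call $X_t$ \emph{hyperexponential} if $a > 0$, $c = 0$ and
\[
 \nu(x) = \sum_{j = 1}^N w_j |s_j| e^{-s_j x} \ind_{(0, \infty)}(s_j x) ,
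\]
where $N \ge 0$, $w_j > 0$ and $s_1, \ldots, s_N$ are distinct non-zero real numbers. We fix such a process for the whole of this section. By~\eqref{eq:lk}, for some $\tilde{b} \in \R$ we have
\[
 \psi(z) = z h(z) , \qquad \text{where} \qquad h(z) = a z + \tilde{b} + \sum_{j = 1}^N \frac{w_j}{s_j - z} \, .
\]
We regard $\psi$ and $h$ as rational functions on $\C$, and we note that
\begin{equation}
\label{eq:pick}
 \im h(z) = \biggl(a + \sum_{j = 1}^N \frac{w_j}{|s_j - z|^2}\biggr) \im z .
\end{equation}
For $\tau \in D$ let
\[
 Q_\tau(z) = (\psi(z) - \tau) \prod_{j = 1}^N (z - s_j) .
\]
This is a polynomial of degree $N + 2$ with leading coefficient $a$, and it vanishes at none of the points $0, s_1, \ldots, s_N$. Its roots are therefore the solutions of $h(z) = \tau / z$. The process $-X_t$ is hyperexponential too. Its exponent is $\psi(-z)$, so passing to $-X_t$ changes the sign of every root.

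\subsection{Real roots}

Let $\varrho_1 < \ldots < \varrho_{m - 1}$ be the positive numbers among $s_1, \ldots, s_N$, and put $\varrho_0 = 0$, $\varrho_m = \infty$.

\begin{lemma}[{see~\cite[Section~3.1]{h17} and~\cite{kkp12}}]
\label{lem:real}
For $\tau > 0$, the polynomial $Q_\tau$ has exactly $m$ positive roots $\zeta_k(\tau) \in (\varrho_{k - 1}, \varrho_k)$, $k = 1, \ldots, m$. They are increasing functions of $\tau$, and for $\xi \ge 0$ we have
\begin{equation}
\label{eq:product}
 \kappa^+(\tau, \xi) = C^+(\xi) \prod_{k = 1}^m (\xi + \zeta_k(\tau)) ,
\end{equation}
where $C^+(\xi) > 0$ does not depend on $\tau$.
\end{lemma}

\begin{proof}
On each of the $N + 2$ components of $\R \setminus \{0, s_1, \ldots, s_N\}$, the function $h(z) - \tau / z$ has a positive derivative and runs from $-\infty$ to $\infty$. Hence each component contains one simple root of $Q_\tau$, and there are no other roots. At a root $\zeta$, the number $\psi'(\zeta) = \zeta (h'(\zeta) + \tau / \zeta^2)$ has the same sign as $\zeta$. In particular, $\zeta_k'(\tau) = 1 / \psi'(\zeta_k(\tau)) > 0$.

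Consider the finite measure $U_\tau(dx) = \int_0^\infty e^{-\tau t} \pr(X_t \in dx) dt$. For $z \in i \R$, expansion into partial fractions gives
\[
 \int_\R e^{z x} U_\tau(dx) = \frac{1}{\tau - \psi(z)} = \sum_\zeta \frac{1}{\psi'(\zeta) (\zeta - z)} = \sum_\zeta \int_{\{x \, : \, \zeta x > 0\}} e^{z x} \, \frac{e^{-\zeta x}}{|\psi'(\zeta)|} \, dx ,
\]
where $\zeta$ runs over all roots of $Q_\tau$. By uniqueness of Fourier transforms, $U_\tau$ has density $\sum_k \zeta_k'(\tau) e^{-\zeta_k(\tau) x}$ on $(0, \infty)$. Differentiating~\eqref{eq:q:tau}, we obtain
\[
 \partial_\tau \log \kappa^+(\tau, \xi) = \int_{(0, \infty)} e^{-\xi x} U_\tau(dx) = \sum_{k = 1}^m \frac{\zeta_k'(\tau)}{\xi + \zeta_k(\tau)} \, ,
\]
and~\eqref{eq:product} follows by integration.
\end{proof}

\subsection{Complex roots}
\label{sec:complex}

For $\tau \in D$, let $S_\tau$ be the sector of those $z \in D$ for which $\Arg z$ lies between $0$ and $\Arg \tau$, endpoints included. In particular, $S_\tau = (0, \infty)$ when $\tau > 0$.

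\begin{lemma}
\label{lem:sector}
If $\tau \in D$, then every root of $Q_\tau$ lies in $S_\tau$ or in $-S_\tau$.
\end{lemma}

\begin{proof}
If $h(z) = \tau / z$, then $\im z \cdot \im (\tau / z) \ge 0$ by~\eqref{eq:pick}. Put $\alpha = \tfrac{1}{2} \Arg \tau \in (-\tfrac{\pi}{2}, \tfrac{\pi}{2})$, and write $z = \pm |z| e^{i (\alpha + \beta)}$ with $|\beta| \le \tfrac{\pi}{2}$. The inequality becomes
\[
 0 \le \sin(\alpha + \beta) \sin(\alpha - \beta) = \sin^2 \alpha - \sin^2 \beta .
\]
Thus $|\beta| \le |\alpha|$, that is, $\alpha + \beta$ lies between $0$ and $\Arg \tau$.
\end{proof}

Let $Z^\pm(\tau)$ be the collection of those roots of the polynomial $Q_\tau(\pm z)$ which lie in $S_\tau$. For $\xi \ge 0$ we define
\[
 L^\pm(\tau, \xi) = \sum_{\zeta \in Z^\pm(\tau)} \log(\xi + \zeta) .
\]
Lemma~\ref{lem:real}, applied to $X_t$ and to $-X_t$, shows that with some $C^\pm(\xi) > 0$,
\begin{equation}
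\label{eq:kappa:l}
 \kappa^\pm(\tau, \xi) = C^\pm(\xi) \exp L^\pm(\tau, \xi) \qquad \text{for } \tau > 0 .
\end{equation}

\begin{lemma}
\label{lem:sum}
For every $\xi \ge 0$, $L^\pm(\tau, \xi)$ are holomorphic functions of $\tau \in D$. Furthermore, for $\tau \in D$,
\begin{equation}
\label{eq:sum}
 \sum_{\zeta \in Z^+(\tau)} \Arg \zeta + \sum_{\zeta \in Z^-(\tau)} \Arg \zeta = \Arg \tau .
\end{equation}
\end{lemma}

\begin{proof}
The open half-plane $H_\tau = \{z \in \C : \re(z / \sqrt{\tau}) > 0\}$ satisfies $S_\tau \subseteq H_\tau \subseteq D$. By Lemma~\ref{lem:sector}, $Z^+(\tau)$ consists of the roots of $Q_\tau$ in $H_\tau$, and all other roots lie in $-H_\tau$.

Fix $\tau_0 \in D$, and choose an open disk $B$ which contains $Z^+(\tau_0)$ and whose closure lies in $H_{\tau_0}$. The roots of $Q_\tau$ depend continuously on $\tau$, because the leading coefficient is constant. Hence, for $\tau$ close to $\tau_0$, the closure of $B$ lies in $H_\tau$, and each root of $Q_\tau$ belongs to $B$ or to $-H_\tau$. For these $\tau$ the residue theorem gives
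\[
 L^+(\tau, \xi) = \frac{1}{2 \pi i} \int_{\partial B} \log(\xi + z) \, \frac{Q_\tau'(z)}{Q_\tau(z)} \, dz ,
\]
and the right-hand side is holomorphic in $\tau$. The same argument for $-X_t$ applies to $L^-$.

If $\tau > 0$, then $\exp(L^+(\tau, 0) + L^-(\tau, 0))$ is the product of the absolute values of all roots of $Q_\tau$. By Viète's formula, this product is $|Q_\tau(0)| / a = \tau |s_1 \cdots s_N| / a$. Thus,
\[
 L^+(\tau, 0) + L^-(\tau, 0) = \log \tau + \log \frac{|s_1 \cdots s_N|}{a} \, .
\]
Both sides are holomorphic in $D$, so they are equal for all $\tau \in D$. Comparing the imaginary parts, we get~\eqref{eq:sum}.
\end{proof}

\subsection{Quotients of Wiener--Hopf factors}

All assertions of Theorem~\ref{thm:main} will be derived from the properties of two functions,
\begin{equation}
\label{eq:fg}
 F(\tau) = \frac{\kappa^+(\tau, \xi_+) \kappa^-(\tau, \xi_-)}{\kappa^+(\tau, \eta_+) \kappa^-(\tau, \eta_-)} \qquad \text{and} \qquad G(\xi) = \frac{\kappa^+(\tau_1, \xi)}{\kappa^+(\tau_2, \xi)} \, ,
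\end{equation}
where $0 \le \xi_+ \le \eta_+$, $0 \le \xi_- \le \eta_-$ and $0 < \tau_1 \le \tau_2$.

\begin{proposition}
\label{prop:hyper}
If $X_t$ is hyperexponential, then $F$ and $G$ are complete Bernstein functions.
\end{proposition}

\begin{proof}
In both parts we use the fact that if $z \in D$ and $\im z \ge 0$, then $\Arg(r + z)$ is a non-negative, non-increasing function of $r \ge 0$.

By~\eqref{eq:kappa:l}, $F(\tau)$ is a positive multiple of $e^{L(\tau)}$, where
\[
 L(\tau) = L^+(\tau, \xi_+) - L^+(\tau, \eta_+) + L^-(\tau, \xi_-) - L^-(\tau, \eta_-) .
\]
By Lemma~\ref{lem:sum}, $L$ is holomorphic in $D$. Let $\im \tau > 0$. Every $\zeta \in Z^\pm(\tau)$ lies in $S_\tau$, so that $\im \zeta \ge 0$ and
\[
 0 \le \Arg(\xi_\pm + \zeta) - \Arg(\eta_\pm + \zeta) \le \Arg \zeta .
\]
Adding these inequalities and using~\eqref{eq:sum}, we find that $0 \le \im L(\tau) \le \Arg \tau < \pi$. Hence $\im F(\tau) \ge 0$.

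By~\eqref{eq:product}, $G(\xi) = \prod_{k = 1}^m (\xi + \zeta_k(\tau_1)) / (\xi + \zeta_k(\tau_2))$, which is holomorphic in $D$. Let $\im \xi > 0$. The intervals $[\zeta_k(\tau_1), \zeta_k(\tau_2)] \subseteq (\varrho_{k - 1}, \varrho_k)$ are pairwise disjoint, and so
\[
 0 \le \sum_{k = 1}^m \bigl(\Arg(\xi + \zeta_k(\tau_1)) - \Arg(\xi + \zeta_k(\tau_2))\bigr) \le \Arg \xi < \pi .
\]
Hence $\im G(\xi) \ge 0$.
\end{proof}

\section{General processes with completely monotone jumps}
\label{sec:general}

It remains to pass to the limit. The following crude approximation is sufficient; for more accurate ones, see~\cite{hk16,jp10}.

\begin{lemma}
\label{lem:approx}
If $X_t$ has completely monotone jumps and $c = 0$, then there are hyperexponential processes $X_t^{(n)}$ such that $X_t^{(n)}$ converges in distribution to $X_t$ for every $t > 0$.
\end{lemma}

\begin{proof}
By Bernstein's theorem, $\nu(\pm x) = \int_{[0, \infty)} e^{-s x} \mu^\pm(ds)$ for $x > 0$, where the measures $\mu^\pm$ are finite on bounded sets. They have no atom at $0$, because $\nu$ is integrable at infinity. Define
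\[
 \nu_n(\pm x) = \int_{(0, n]} e^{-x \lceil n s \rceil / n} \mu^\pm(ds) \qquad \text{for } x > 0 .
\]
On each half-line $\nu_n$ is a finite sum of decaying exponentials with positive coefficients. Moreover, $0 \le \nu_n \le \nu$ and $\nu_n \to \nu$ pointwise. Let $\psi_n$ be given by~\eqref{eq:lk} with $a + \tfrac{1}{n}$ and $\nu_n$ in place of $a$ and $\nu$. The corresponding process $X_t^{(n)}$ is hyperexponential, and $\psi_n \to \psi$ on $i \R$ by dominated convergence. The assertion follows from Lévy's continuity theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since we may replace $X_t$ by $-X_t$, in~\eqref{eq:main:xi} and~\eqref{eq:main:tau} it is enough to consider $\kappa^+$. We repeatedly use the fact that the class of complete Bernstein functions is closed under pointwise limits.

\emph{Step 1: removal of killing.}
Let $\tilde{\kappa}^\pm$ and $\tilde{\kappa}^\circ$ correspond to the same process without killing. Killing multiplies the distribution of $X_t$ by $e^{-c t}$, so by~\eqref{eq:f},
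\[
 \kappa^\pm(\tau, \xi) = \frac{\tilde{\kappa}^\pm(\tau + c, \xi)}{\tilde{\kappa}^\pm(1 + c, 0)} \, , \qquad \kappa^\circ(\tau) = \frac{\tilde{\kappa}^\circ(\tau + c)}{\tilde{\kappa}^\circ(1 + c)} \, .
\]
Positive constant factors and the shift of $\tau$ by $c$ preserve all assertions of the theorem. From now on we therefore assume that $c = 0$.

\emph{Step 2: the functions $F$ and $G$.}
With the notation of~\eqref{eq:fg}, formula~\eqref{eq:q:tau} gives, for $\tau, \xi > 0$,
\begin{align*}
 \frac{F(\tau)}{F(1)} & = \exp\biggl(\int_0^\infty \frac{e^{-t} - e^{-\tau t}}{t} \, \ex u(X_t) dt\biggr) , \\
 \frac{G(\xi)}{G(0)} & = \exp\biggl(\int_0^\infty \frac{e^{-\tau_1 t} - e^{-\tau_2 t}}{t} \, \ex v(X_t) dt\biggr) ,
\end{align*}
where $u(\pm x) = e^{-\xi_\pm x} - e^{-\eta_\pm x}$ for $x \ge 0$, and $v(x) = 1 - e^{-\xi \max\{x, 0\}}$ for $x \in \R$. The functions $u$ and $v$ are bounded and continuous on all of $\R$, the origin included. Thus, for the processes of Lemma~\ref{lem:approx}, $\ex u(X_t^{(n)})$ and $\ex v(X_t^{(n)})$ converge boundedly to $\ex u(X_t)$ and $\ex v(X_t)$, even if $X_t$ has an atom at $0$. Both fractions under the integral signs are absolutely integrable over $(0, \infty)$. By dominated convergence, $F(\tau) / F(1)$ and $G(\xi) / G(0)$ are pointwise limits of the corresponding functions for $X_t^{(n)}$. Proposition~\ref{prop:hyper} now implies that $F$ and $G$ are complete Bernstein functions.

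\emph{Step 3: functions of $\xi$.}
The quotient in~\eqref{eq:main:xi} is the constant $1$ if $\tau_1 = \tau_2$, and it is equal to $G(\xi)$ if $0 < \tau_1 < \tau_2$. The case $0 = \tau_1 < \tau_2$ follows by letting $\tau_1 \to 0^+$. Consequently, by~\eqref{eq:lim}, for every $\tau \ge 0$,
\[
 \kappa^+(\tau, \xi) = \lim_{\sigma \to \infty} \kappa^+(\sigma, 0) \, \frac{\kappa^+(\tau, \xi)}{\kappa^+(\sigma, \xi)}
\]
is a complete Bernstein function of $\xi$.

\emph{Step 4: functions of $\tau$.}
The quotient in~\eqref{eq:main:tau} is equal to $F(\tau)$ with $\xi_+ = \xi_1$, $\eta_+ = \xi_2$ and $\xi_- = \eta_-$. By~\eqref{eq:lim} and Step~2,
\begin{align*}
 \kappa^+(\tau, \xi) & = \lim_{\eta \to \infty} \kappa^+(1, \eta) \, \frac{\kappa^+(\tau, \xi)}{\kappa^+(\tau, \eta)} \, , \\
 \kappa^+(\tau, \xi_1) \kappa^-(\tau, \xi_2) & = \lim_{\eta \to \infty} \kappa^+(1, \eta) \kappa^-(1, \eta) \, \frac{\kappa^+(\tau, \xi_1) \kappa^-(\tau, \xi_2)}{\kappa^+(\tau, \eta) \kappa^-(\tau, \eta)}
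\end{align*}
are complete Bernstein functions of $\tau$ as well. Finally,~\eqref{eq:f} and Frullani's integral give $\kappa^\circ(\tau) \kappa^+(\tau, 0) \kappa^-(\tau, 0) = \tau$. Therefore,
\[
 \kappa^\circ(\tau) \kappa^+(\tau, \xi_1) \kappa^-(\tau, \xi_2) = \frac{\tau}{F(\tau)} \, ,
\]
where this time $\xi_+ = \xi_- = 0$, $\eta_+ = \xi_1$ and $\eta_- = \xi_2$. As recalled in Section~\ref{sec:cbf}, the right-hand side is a complete Bernstein function. This settles both expressions in~\eqref{eq:main:prod}.
\end{proof}

\end{document}
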